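\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dist}{\mathrm{dist}}
\begin{document}
\title{Breather solutions of the Discrete Nonlinear Schr\"odinger Equation without conditions at infinity: The case of an arbitrary bounded anharmonic parameter\footnote{AMS Subject Classification: 37L60, 35Q55, 47J30, 39A12.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study breathers of frequency $\omega>0$ for the Discrete Nonlinear Schr\"odinger equation on $\Z^N$ with nonlinearity $\gamma_n|\psi_n|^{2\sigma}\psi_n$, where $\gamma$ is an arbitrary bounded real sequence. No decay, periodicity or limit at infinity is assumed. We prove that a nontrivial breather exists if and only if $\gamma_n>0$ at some site, in each of the following cases: $\sigma(\sigma+1)\omega\geq1$, in any dimension; $N\geq5$ and $\sigma\geq3/(N-4)$, at every frequency; $N\geq3$, $\gamma\geq0$ and $\sigma$ large, at every frequency; $N=1$, for every real $\sigma>0$ and every frequency. In these cases there are infinitely many positive breathers when $\limsup\gamma_n>0$. The proofs replace compactness of an embedding by the fact that a ground state cannot slide through the lattice.
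\end{abstract}

\section{Introduction}
The Discrete Nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{DNLS}
i\dot\psi_n+(\mathbf{A}\psi)_n+\gamma_n|\psi_n|^{2\sigma}\psi_n=0,\qquad n\in\Z^N,
\end{equation}
describes a lattice of anharmonic oscillators with nearest neighbor coupling. Here $(\mathbf{A}\psi)_n=\sum_{m\sim n}(\psi_m-\psi_n)$ is the discrete Laplacian and $\sigma>0$. The real number $\gamma_n$ measures the anharmonicity of the oscillator at site $n$. We refer to \cite{Eil} for the physical background. A {\em breather} of frequency $\omega>0$ is a solution $\psi_n(t)=\phi_n\exp(i\omega t)$ with $\phi\in\ell^2$, so that
\begin{equation}\label{swe}
-(\mathbf{A}\phi)_n+\omega\phi_n=\gamma_n|\phi_n|^{2\sigma}\phi_n,\qquad n\in\Z^N.
\end{equation}
Multiplication by $\overline{\phi}_n$ and summation show that a nontrivial breather can exist only if $\gamma_n>0$ at some site.

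Karachalios \cite{Kar} proved that this condition is sufficient when $\gamma$ belongs to a suitable space $\ell^\rho$, $\rho<\infty$. The decay of $\gamma$ provides the Palais-Smale condition. The other variational results known to us also rest on some structure at infinity. The coefficients are constant \cite{Wei} or periodic \cite{Pan,HX}, the potential is confining \cite{ZP} or lies below its limit \cite{HX}, or the coefficient of the nonlinearity decays \cite{LWZ}. At zero frequency, weights of power type and large exponents are treated in \cite{CJ}. Continuation from the anticontinuum limit \cite{MA} needs no such structure, but it is perturbative and applies to large $\omega$.

In the continuum some condition on $\gamma$ is unavoidable. A solution $\phi\in H^1(\mathbb{R}^N)$ of the subcritical equation $-\Delta\phi+\omega\phi=\gamma(x)|\phi|^{2\sigma}\phi$, with $\gamma$ and $\nabla\gamma$ bounded, satisfies $\int\partial_1\gamma\,|\phi|^{2\sigma+2}=0$. Hence there is no nontrivial solution if $\partial_1\gamma>0$ (compare \cite{EL}). On a lattice, the Peierls-Nabarro barrier may stop the drift towards larger $\gamma$. However, this barrier is exponentially small near the continuum limit \cite{JW}, and for a general sequence $\gamma$ it is not evident that there is a barrier at all.

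In this work we assume only that $\gamma$ is {\em bounded}. We show that the necessary condition is sufficient in each of the following cases:
\begin{itemize}
\item[(a)] $N\geq2$ and $\sigma(\sigma+1)\,\omega\geq1$;
\item[(b)] $N\geq5$ and $\sigma\geq3/(N-4)$, for every $\omega>0$;
\item[(c)] $N\geq3$, $\gamma\geq0$ and $\sigma>\sigma_N$, for every $\omega>0$, where $\sigma_N<\infty$ depends only on $N$ and is defined by (\ref{crit}) below;
\item[(d)] $N=1$, for every real $\sigma>0$ and every $\omega>0$.
\end{itemize}
The breathers are positive and exponentially localized, and there are infinitely many if $\limsup_{|n|\to\infty}\gamma_n>0$ (Theorems \ref{TN} and \ref{T1}). For the cubic equation, (a) reads $\omega\geq1/2$ in every dimension. With no restriction on $N,\sigma,\omega$, we also treat the case $\limsup\gamma_n\leq0$, which contains the theorem of \cite{Kar}, and arbitrarily weak disorder on a bounded background (Theorem \ref{Tall}). Low frequencies for general $\gamma$ remain open when $N\geq2$ and neither (b) nor (c) applies.

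The breathers are local maximizers, located near a ground state of a problem at infinity. The compactness arguments follow \cite{BL,Lions}, and the use of isolated critical points of a limit problem is familiar from multibump constructions \cite{Sere,AM}. The new step is to prove the required isolation for every bounded sequence. In cases (a)-(c) we show that no lattice hyperplane divides a ground state into two equal parts. For (a) and (b) we use test functions of mean zero, in the spirit of Hersch \cite{Her}. In case (d) we prove a nonautonomous version, for real powers, of Ushiki's theorem \cite{Ush} that entire diffeomorphisms of the plane have no separatrix loops. Since a real power has branch points, we continue solutions along Brownian paths, an idea taken from Davis's proof of Picard's theorem \cite{Dav}.

\section{Preliminaries}
In this section we fix the variational setting and reduce the existence of breathers to a property of ground states. We work in the real space $\ell^2$ and set $p=2\sigma+2$, $L=-\mathbf{A}+\omega$, $\Gamma=\sup_n|\gamma_n|$, and
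\[
\|u\|_\omega^2=(Lu,u)_{\ell^2}=\sum_{\{n,m\}}(u_n-u_m)^2+\omega\|u\|_{\ell^2}^2,\qquad
F_\gamma(u)=\sum_n\gamma_n|u_n|^p.
\]
The sum over $\{n,m\}$ counts each bond of the lattice once. Distances refer to $\|\cdot\|_\omega$, which is equivalent to the usual norm. The functional $F_\gamma$ is $C^2$ on $\ell^2$, and
\begin{equation}\label{C0}
|F_\gamma(u)|\leq\Gamma\|u\|_{\ell^\infty}^{2\sigma}\|u\|_{\ell^2}^2\leq C_0\|u\|_\omega^p,\qquad C_0=\Gamma\omega^{-p/2}.
\end{equation}
Let $\Sigma=\{u\geq0:\|u\|_\omega=1\}$ and $S(\gamma)=\sup_\Sigma F_\gamma$. Suppose that $\gamma$ has a positive entry. Then $S(\gamma)>0$, and since $\|\,|u|\,\|_\omega\leq\|u\|_\omega$,
\begin{equation}\label{Sob}
F_\gamma(u)\leq S(\gamma)\|u\|_\omega^p\quad\mbox{for all }u\in\ell^2.
\end{equation}
The elements of $\mathcal{M}(\gamma)=\{u\in\Sigma:F_\gamma(u)=S(\gamma)\}$ are then called {\em ground states}. This set may be empty, as it is when $\gamma_n<\lim_{|m|\to\infty}\gamma_m$ for all $n$.

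\begin{lemma}\label{EL}
Let $u$ be a local maximizer of $F_\gamma$ on $\Sigma$, with $F_\gamma(u)>0$. Then $\phi=F_\gamma(u)^{-1/2\sigma}u$ is a strictly positive, exponentially decaying solution of (\ref{swe}).
\end{lemma}
{\bf Proof:} Passing to absolute values, we see that $u$ is a local maximizer of $F_\gamma(v)/\|v\|_\omega^p$ in $\ell^2$. Hence $F_\gamma(u)Lu=\gamma u^{p-1}$, which is (\ref{swe}) for $\phi$. If $\phi$ vanished at a site, it would vanish at the neighbors, and so everywhere. Finally, $(L-\omega/2)\phi\leq0$ outside a box, while $(L-\omega/2)e^{-\epsilon(|n_1|+\cdots+|n_N|)}\geq0$ for small $\epsilon>0$. The maximum principle gives the decay.\ \ $\diamond$
\vspace{0.2cm}

We shall use the following form of the Brezis-Lieb lemma \cite{BL}. Suppose that $\gamma^j\to\tilde\gamma$ pointwise with $|\gamma^j_n|\leq\Gamma$, that $u^j\in\Sigma$ converges weakly to $u$, and set $t=\|u\|_\omega^2$. Then
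\begin{equation}\label{split}
\|u^j-u\|_\omega^2\to1-t,\qquad F_{\gamma^j}(u^j)=F_{\tilde\gamma}(u)+F_{\gamma^j}(u^j-u)+o(1).
\end{equation}
Indeed, on a finite box the second relation follows from pointwise convergence. Outside the box, H\"older's inequality bounds the error by a constant times the $\ell^p$-norm of the tail of $u$.

We write $(\T_ku)_n=u_{n+k}$. Let $\mathcal{L}(\gamma)$ be the set of pointwise limits of sequences $\T_{k_j}\gamma$ with $|k_j|\to\infty$. This set is invariant under translations and closed under pointwise convergence. Testing with a fixed function shows that $S(\tilde\gamma)\leq S(\gamma)$ for every pointwise limit $\tilde\gamma$ of translates of $\gamma$.

\begin{lemma}\label{cc}
Let $S(\gamma)>0$, $u^j\in\Sigma$ and $F_\gamma(u^j)\to S(\gamma)$. Along a subsequence, there are $k_j\in\Z^N$ such that $\T_{k_j}\gamma\to\tilde\gamma$ pointwise and $\T_{k_j}u^j\to u$ strongly, where $S(\tilde\gamma)=S(\gamma)$ and $u\in\mathcal{M}(\tilde\gamma)$. In particular, if $S(\tilde\gamma)<S(\gamma)$ for all $\tilde\gamma\in\mathcal{L}(\gamma)$, then $\mathcal{M}(\gamma)$ is nonempty and compact.
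\end{lemma}
{\bf Proof:} By (\ref{C0}), $\|u^j\|_{\ell^\infty}$ is bounded away from zero. Let $k_j$ be a maximum point of $u^j$. Along a subsequence, $\T_{k_j}\gamma\to\tilde\gamma$ and $\T_{k_j}u^j\rightharpoonup u\neq0$. By (\ref{Sob}) and (\ref{split}), $1\leq t^{p/2}+(1-t)^{p/2}$. As $p>2$ and $t>0$, we get $t=1$. So the convergence is strong and $F_{\tilde\gamma}(u)=S(\gamma)$. Under the last hypothesis $k_j$ is bounded, so $u^j$ itself has a convergent subsequence.\ \ $\diamond$

\begin{definition}
A bounded sequence $\gamma$ with $S(\gamma)>0$ is called {\em pinning} if $\mathcal{M}(\gamma)$ contains a nonempty compact set $K$ which is relatively open in $\mathcal{M}(\gamma)$.
\end{definition}

\begin{proposition}\label{red}
Let $\gamma$ be bounded, with a positive entry.
\begin{itemize}
\item[(i)] If $\limsup\gamma_n\leq0$, then $\gamma$ has a ground state.
\item[(ii)] If $\limsup\gamma_n>0$, then some $\tilde\gamma\in\mathcal{L}(\gamma)$ has a ground state.
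\item[(iii)] If some $\tilde\gamma\in\mathcal{L}(\gamma)$ is pinning, then (\ref{swe}) has infinitely many positive, exponentially decaying solutions.
\end{itemize}
\end{proposition}
{\bf Proof:} In case (i) all elements of $\mathcal{L}(\gamma)$ are nonpositive, and Lemma \ref{cc} applies. In case (ii) some element of $\mathcal{L}(\gamma)$ has a positive entry. We apply Lemma \ref{cc} to it and note that limits of its translates remain in $\mathcal{L}(\gamma)$.

For (iii), let $\T_{k_j}\gamma\to\tilde\gamma$ with $|k_j|\to\infty$, and write $F_j=F_{\T_{k_j}\gamma}$, $\tilde S=S(\tilde\gamma)$. Choose $\rho\in(0,1)$ smaller than the distance from $K$ to $\mathcal{M}(\tilde\gamma)\setminus K$, and such that $C_0\rho^{2\sigma}<\tilde S/2$. Since $1-t^{p/2}\geq1-t$,
\begin{equation}\label{strict}
c\,t^{p/2}+C_0(1-t)^{p/2}<c\qquad\mbox{if }c\geq\tilde S/2\mbox{ and }1-\rho^2\leq t<1.
\end{equation}
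Suppose that $v$ is a weak limit of points of $\Sigma$ lying within distance $\rho'$ of $K$, and let $t=\|v\|_\omega^2$. The compactness of $K$ gives
\begin{equation}\label{near}
\dist(v,K)^2+1-t\leq\rho'^2.
\end{equation}
Set $U=\{u\in\Sigma:\dist(u,K)\leq\rho\}$ and $c_j=\sup_UF_j$. Testing with a point of $K$, we get $\liminf c_j\geq\tilde S$.

Consider any points $v^j\in U$ with $F_j(v^j)\geq c_j-1/j$, and a weak limit $v$ of a subsequence. By (\ref{split}), $\tilde S\leq\tilde St^{p/2}+C_0(1-t)^{p/2}$. So $t=1$, by (\ref{strict}) and (\ref{near}). Hence the convergence is strong and $v\in\mathcal{M}(\tilde\gamma)\cap U=K$. This proves that $\dist(v^j,K)\to0$.

Now fix $j$ so large that $c_j\geq\tilde S/2$ and that all points of $U$ with $F_j\geq c_j-1/j$ lie within $\rho/4$ of $K$. Let $v$ be a weak limit of a maximizing sequence for $F_j$ on $U$. By (\ref{near}), $\dist(v,K)\leq\rho/4$ and $1-t\leq\rho^2/16$, so that $v/\sqrt t\in U$. Then (\ref{split}) gives $c_j\leq c_jt^{p/2}+C_0(1-t)^{p/2}$, and again $t=1$. Thus $c_j$ is attained at a point $u^j$ interior to $U$ in $\Sigma$.

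By Lemma \ref{EL}, a multiple of $\T_{-k_j}u^j$ solves (\ref{swe}). Since $\dist(u^j,K)\to0$, the unit vectors $\T_{-k_j}u^j$ tend weakly to zero. So infinitely many of them are distinct.\ \ $\diamond$

\subsection{Existence of non trivial breather solutions in higher dimensional lattices}
By Proposition \ref{red}, it suffices to show that every sequence which has a ground state is pinning. Let $\gamma$ be such a sequence. To $u\in\mathcal{M}(\gamma)$ we associate the weights
\[
\mu_n=\frac{\gamma_nu_n^p}{S(\gamma)}=u_n(Lu)_n,\qquad\sum_n\mu_n=1,
\]
which may change sign, and the partial sums $m_i(k;u)=\sum_{n_i\leq k}\mu_n$. We call $u$ {\em balanced} if $m_i(k;u)=1/2$ for some $i\in\{1,\ldots,N\}$ and $k\in\Z$.

\begin{lemma}\label{cell}
If $\mathcal{M}(\gamma)$ is nonempty and has no balanced element, then $\gamma$ is pinning.
\end{lemma}
{\bf Proof:} For a given ground state, $m_i(k;u)$ tends to $0$ as $k\to-\infty$ and to $1$ as $k\to+\infty$. So there are integers $l_1,\ldots,l_N$ for which
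\[
K=\{u\in\mathcal{M}(\gamma):\ m_i(l_i-1;u)<\tfrac12<m_i(l_i;u),\ \ i=1,\ldots,N\}
\]
is nonempty. The functions $m_i(k;\cdot)$ are continuous and omit the value $1/2$ on $\mathcal{M}(\gamma)$. Hence $K$ is open and closed in $\mathcal{M}(\gamma)$.

Let $u^j\in K$. By Lemma \ref{cc}, a subsequence of $\T_{k_j}u^j$ converges in $\ell^2$. Suppose that the $i$-th coordinate of $k_j$ is unbounded. Then, along a subsequence, $m_i(l_i-1;u^j)$ and $m_i(l_i;u^j)$ both tend to $0$ or both tend to $1$, which is impossible. So $k_j$ is bounded and $K$ is compact.\ \ $\diamond$

\begin{lemma}\label{second}
Let $u\in\mathcal{M}(\gamma)$, and let $f$ be a real sequence of polynomial growth with $\sum_n\mu_nf_n=0$. Then
\begin{equation}\label{Poinc}
2\sigma\sum_n\mu_nf_n^2\leq\sum_{\{n,m\}}u_nu_m(f_n-f_m)^2.
\end{equation}
In particular, if $m_i(k;u)=1/2$ and $e_i$ is the $i$-th unit vector, then
\begin{equation}\label{cut}
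I:=\sum_{n_i=k}u_nu_{n+e_i}\geq\frac\sigma2.
\end{equation}
\end{lemma}
{\bf Proof:} By Lemma \ref{EL}, $fu\in\ell^2$. Insert $u+\epsilon fu$ into (\ref{Sob}). The terms of first order in $\epsilon$ vanish, and those of second order give $(p-1)\sum\mu_nf_n^2\leq\|fu\|_\omega^2$. A direct expansion shows that
\[
\|fu\|_\omega^2=\sum_nf_n^2u_n(Lu)_n+\sum_{\{n,m\}}u_nu_m(f_n-f_m)^2,
\]
and (\ref{Poinc}) follows. For (\ref{cut}), take $f_n=1$ if $n_i\leq k$ and $f_n=-1$ otherwise.\ \ $\diamond$
\vspace{0.2cm}

The next three lemmas exclude balanced ground states in the cases (a), (b) and (c).

\begin{lemma}\label{La}
If $N\geq2$ and $\sigma(\sigma+1)\omega\geq1$, no ground state is balanced.
\end{lemma}
{\bf Proof:} Define $\lambda>1$ by $\lambda+\lambda^{-1}=2+\omega$. For real $a,b$,
\[
(a-b)^2+\omega a^2-(\lambda-1)(a^2-b^2)=\lambda^{-1}(a-\lambda b)^2\geq0.
\]
Summing, we get for every square summable sequence on a half-line
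\[
\sum_{j\geq0}\left[(x_j-x_{j+1})^2+\omega x_j^2\right]\geq(\lambda-1)x_0^2.
\]
Suppose that $m_i(k;u)=1/2$. We apply this inequality on all half-lines parallel to $e_i$ which start at $n_i=k$ or $n_i=k+1$ and point away from the cut. The bonds in the other directions contribute a positive amount to $\|u\|_\omega^2$. Hence, by (\ref{cut}),
\[
1>(\lambda-1)\sum_{n_i=k}(u_n^2+u_{n+e_i}^2)\geq2(\lambda-1)I\geq\sigma(\lambda-1).
\]
Thus $\lambda<1+1/\sigma$, that is, $\omega<1/(\sigma(\sigma+1))$.\ \ $\diamond$

\begin{lemma}\label{Lb}
Every ground state satisfies, for $N\geq3$,
\begin{equation}\label{mass}
N\Big(N-4-\frac2\sigma\Big)\|u\|_{\ell^2}^2\leq N-2.
\end{equation}
If $N\geq5$ and $\sigma\geq3/(N-4)$, no ground state is balanced.
\end{lemma}
{\bf Proof:} Let $y=\sum_n\mu_nn\in\mathbb{R}^N$, write $z=n-y$, and set $\chi_n=|z|^2+(N-2)/4$. For $f=z_i$ the right-hand side of (\ref{Poinc}) is at most $\|u\|_{\ell^2}^2$. Summing over $i$, we obtain
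\begin{equation}\label{upper}
(-\mathbf{A}u,\chi u)_{\ell^2}\leq\sum_n\mu_n\chi_n\leq\frac N{2\sigma}\|u\|_{\ell^2}^2+\frac{N-2}4.
\end{equation}
For a bond $b=\{n,m\}$ with $m=n+e_i$, put $\chi_b=(\chi_n+\chi_m)/2>0$ and $\zeta_b=(\chi_m-\chi_n)/2=z_i+\frac12$. Summation by parts gives
\begin{equation}\label{parts}
\sum_b\zeta_b(u_m^2-u_n^2)=-N\|u\|_{\ell^2}^2,\qquad
(-\mathbf{A}u,\chi u)_{\ell^2}=\sum_b\chi_b(u_m-u_n)^2-N\|u\|_{\ell^2}^2.
\end{equation}
Fix a site $n$, and let $a_i=z_i^2+\frac14$ and $D=\sum_ia_i$. On the two bonds at $n$ parallel to $e_i$ we have $\zeta_b^2=a_i\pm z_i$ and $\chi_b=D\pm z_i$. Since $a_i\leq D$,
\[
\frac{a_i+z_i}{D+z_i}+\frac{a_i-z_i}{D-z_i}=\frac{2(a_iD-z_i^2)}{D^2-z_i^2}\leq\frac{2a_i}D.
\]
Therefore $\sum_{b\ni n}\zeta_b^2/\chi_b\leq2$, and
\[
\sum_b\frac{\zeta_b^2}{\chi_b}(u_n+u_m)^2\leq4\|u\|_{\ell^2}^2.
\]
The Cauchy-Schwarz inequality, applied to the first identity in (\ref{parts}), now yields the Hardy type inequality
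\[
\sum_b\chi_b(u_m-u_n)^2\geq\frac{N^2}4\|u\|_{\ell^2}^2.
\]
Together with (\ref{upper}) and (\ref{parts}), this proves (\ref{mass}).

If $N\geq5$ and $\sigma\geq3/(N-4)$, then $N-4-2/\sigma\geq1/\sigma$, so $\|u\|_{\ell^2}^2<\sigma$. For every cut we then have $I\leq\frac12\|u\|_{\ell^2}^2<\sigma/2$, and (\ref{cut}) fails.\ \ $\diamond$
\vspace{0.2cm}

For $N\geq3$, let $g(n)$ be the probability that the simple random walk started at $n$ ever visits the origin. We recall \cite{LL} that $g(0)=1$, that $g$ is harmonic and less than $1$ at the other sites, and that $g(n)=O(|n|^{2-N})$. Consider the condition
\begin{equation}\label{crit}
c_N(\sigma):=\Big(\sum_{n\neq0}g(n)^{\sigma+1}\Big)^{\frac1{\sigma+1}}<2^{\frac\sigma{\sigma+1}}-1.
\end{equation}
As $\sigma\to\infty$, the left-hand side decreases to $\max_{n\neq0}g(n)<1$ and the right-hand side increases to $1$. So the infimum $\sigma_N$ of the exponents satisfying (\ref{crit}) is finite, and (\ref{crit}) holds for all $\sigma>\sigma_N$.

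\begin{lemma}\label{Lc}
If $N\geq3$, $\gamma\geq0$ and $\sigma>\sigma_N$, every ground state has $\max_n\mu_n>1/2$. In particular it is not balanced.
\end{lemma}
{\bf Proof:} Let $G=L^{-1}\delta_0>0$ be the Green function and $G_0=G(0)$. By the maximum principle, $G\leq G_0\,g$. Testing with $G(\cdot-n)/\sqrt{G_0}\in\Sigma$ gives $\gamma_nG_0^{p/2}\leq S(\gamma)$. Hence $x=u/\sqrt{G_0}$ satisfies $\mu_n\leq x_n^p$. Since $Lu=\mu/u$,
\[
\mu_n^{1/p}\leq x_n=\sum_k\frac{G(n-k)}{G_0}\,\frac{\mu_k}{x_k}\leq\sum_kg(n-k)\,\mu_k^{1-1/p}.
\]
Choose $n$ with $\mu_n=M:=\max_k\mu_k$, and set $\theta=1-2/p=\sigma/(\sigma+1)$. We use $\mu_k^{1-1/p}\leq M^{1/p}\mu_k^\theta$ and apply H\"older's inequality to the terms $k\neq n$. This gives
\[
1\leq M^\theta+c_N(\sigma)(1-M)^\theta.
\]
As $c_N(\sigma)<1$, the right-hand side is increasing in $M$ on $[0,1/2]$. By (\ref{crit}) it is less than $1$ at $M=1/2$. So $M>1/2$. Since $\mu\geq0$, no half-space can have weight $1/2$.\ \ $\diamond$
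\vspace{0.2cm}

We apply Lemmas \ref{cell}-\ref{Lc} to the sequence $\tilde\gamma$ of Proposition \ref{red}(ii), which is nonnegative if $\gamma$ is. Parts (i) and (iii) of that Proposition and Lemma \ref{EL} then complete the proof of the following result.

\begin{theorem}\label{TN}
Let $\gamma$ be a bounded real sequence on $\Z^N$ and $\sigma,\omega>0$. Assume one of the conditions
\begin{itemize}
\item[(a)] $N\geq2$ and $\sigma(\sigma+1)\,\omega\geq1$;
\item[(b)] $N\geq5$ and $\sigma\geq3/(N-4)$;
\item[(c)] $N\geq3$, $\gamma\geq0$ and $\sigma>\sigma_N$.
\end{itemize}
Then (\ref{DNLS}) has a nontrivial breather of frequency $\omega$ if and only if $\gamma_n>0$ for some $n$. Its profile can be chosen strictly positive and exponentially decaying. If $\limsup_{|n|\to\infty}\gamma_n>0$, there are infinitely many such profiles.
\end{theorem}

By (b) and (c), there is an absolute constant $C$ such that, for $N\geq3$ and $N\sigma\geq C$, every bounded $\gamma\geq0$, $\gamma\neq0$, supports breathers of every frequency. This threshold has the same order in $N$ as the Sobolev exponent $2/(N-2)$.

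\subsection{Existence of non trivial breather solutions in the one dimensional lattice}
For $N=1$ we shall prove that every positive solution of (\ref{swe}) is isolated. Let $\gamma\neq0$ be bounded, put $q=2\sigma+1$, and define $\kappa>0$ by $2\cosh\kappa=2+\omega$. To keep track of the branches of the power, we write $u_n=e^{w_n}$ and consider complex solutions of
\begin{equation}\label{log}
e^{w_{n+1}}+e^{w_{n-1}}=(2+\omega)e^{w_n}-\gamma_ne^{qw_n},\qquad n\in\Z.
\end{equation}
Let $\mathcal{Z}$ be the set of solutions for which the limits
\[
s(w)=\lim_{n\to-\infty}(w_n-\kappa n),\qquad r(w)=\lim_{n\to+\infty}(w_n+\kappa n)
\]
exist in $\C$. We give $\mathcal{Z}$ the metric $\sup_n|w_n-w_n'|$. For $w\in\mathcal{Z}$, variation of constants shows that $y_n=e^{w_n-s-\kappa n}$ satisfies
\begin{equation}\label{Volt}
y_n=1-\sum_{m<n}\frac{1-e^{-2\kappa(n-m)}}{2\sinh\kappa}\,\gamma_m\,e^{2\sigma(s+\kappa m)}\,y_m^q,
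\end{equation}
where $y_m^q$ stands for $e^{q(w_m-s-\kappa m)}$.

\begin{lemma}\label{size}
There is a nondecreasing function $\Phi:\mathbb{R}\to(0,\infty)$, with $\Phi(x)\to0$ as $x\to-\infty$, such that for all $w\in\mathcal{Z}$
\begin{equation}\label{Phi}
|u_0|\leq\Phi(\re s),\qquad(\omega/\Gamma)^{1/2\sigma}\leq\|u\|_{\ell^\infty}\leq\Phi\big(\tfrac12\re(s+r)\big).
\end{equation}
\end{lemma}
{\bf Proof:} As $q$ is real, $|y_m^q|=|y_m|^q$ on every branch. If $|y_m|\leq2$ for $m<n$, then (\ref{Volt}) gives $|y_n|\leq1+Ce^{2\sigma(\re s+\kappa n)}$. Since $y_m\to1$ as $m\to-\infty$, induction shows that $|y_n|\leq2$ as long as $\re s+\kappa n$ is below a fixed constant. Beyond that point we iterate
\[
|u_{n+1}|\leq(2+\omega)|u_n|+\Gamma|u_n|^q+|u_{n-1}|.
\]
We obtain $|u_n|\leq\Phi(\re s+\kappa n)$, with $\Phi$ as stated. By reflection, $|u_n|\leq\Phi(\re r-\kappa n)$. One of the two arguments is at most $\frac12\re(s+r)$, which gives the upper bounds. The lower bound follows from (\ref{log}) at a maximum point of $|u|$.\ \ $\diamond$
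\vspace{0.2cm}

We next parametrize the tails. If the constant $h$ is sufficiently negative, then (\ref{Volt}), with the principal branch of $y^q$, is a contraction on the set $\{|y_n-1|\leq1/2\}$ of sequences indexed by $\re s+\kappa n<h$. Its fixed point defines functions $W_n^-(s)=s+\kappa n+\log y_n$, holomorphic in the half-plane $\re s+\kappa n<h$ and real for real $s$. They solve (\ref{log}) as far as they are defined. After lowering $h$, Cauchy's estimate gives
\begin{equation}\label{tail}
|W_n^-(s)-s-\kappa n|+|\partial_sW_n^-(s)-1|\leq Ce^{2\sigma(\re s+\kappa n)}\leq\tfrac18.
\end{equation}
By reflection we obtain functions $W_n^+(r)$ for $\re r-\kappa n<h$.

We say that $w\in\mathcal{Z}$ has {\em order} $\nu\in\mathbb{N}$ if $\re s$ and $\re r$ are less than $h+\kappa\nu$, and
\[
w_n=W_n^-(s)\ \ (n\leq-\nu),\qquad w_n=W_n^+(r)\ \ (n\geq\nu).
\]
By uniqueness of the fixed point, these identities hold as soon as $w_n$ is within $1/4$ of $s+\kappa n$ for $n\leq-\nu$ and of $r-\kappa n$ for $n\geq\nu$. So every $w$ has all sufficiently large orders, and by (\ref{tail}) the set of elements of order $\nu$ is open. This set is also relatively closed in $\{\re s,\re r<h+\kappa\nu\}$.

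\begin{lemma}\label{embed}
The map $\phi\mapsto\log\phi$ sends the positive $\ell^2$-solutions of (\ref{swe}) continuously into $\mathcal{Z}$.
\end{lemma}
{\bf Proof:} Take $\delta>0$ with $\log\delta<h-1$ and $q\Gamma(2\delta)^{2\sigma}\leq\omega/2$. Choose $\nu$ with $\phi_n<\delta$ for $|n|\geq\nu$. The same $\nu$ serves for all solutions near $\phi$. By (\ref{tail}), there is a unique real $s$ with $W_{-\nu}^-(s)=\log\phi_{-\nu}$, and it depends continuously on $\phi$.

The difference $d_n=\phi_n-e^{W_n^-(s)}$ vanishes at $n=-\nu$ and tends to $0$ at $-\infty$. Both terms lie in $(0,2\delta)$, so $|(Ld)_n|\leq\frac\omega2|d_n|$ for $n<-\nu$. At a maximum point of $|d|$ we have $|(Ld)_n|\geq\omega|d_n|$. Hence $d_n=0$ for $n\leq-\nu$. The right tail is treated in the same way, and continuity follows from (\ref{tail}).\ \ $\diamond$

\begin{lemma}\label{surface}
Let $X$ be the set of non-isolated points of $\mathcal{Z}$. If $X\neq\emptyset$, it is a Riemann surface on which $s$ is everywhere a local coordinate, and $r$ and all $w_n$ are holomorphic on it.
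\end{lemma}
{\bf Proof:} Let $w^*\in X$ have order $\nu$ and parameters $s_*,r_*$. Start from $\hat w_n(s)=W_n^-(s)$ for $n\leq-\nu$, and solve (\ref{log}) forwards, choosing the logarithm near $w_n^*$ at each step. This defines $\hat w_n(s)$ for $n\leq\nu+1$, holomorphic near $s_*$. By (\ref{tail}), the equation $W_\nu^+(\hat r)=\hat w_\nu(s)$ has a local holomorphic solution $\hat r(s)$ with $\hat r(s_*)=r_*$. Put $\hat w_n(s)=W_n^+(\hat r(s))$ for $n\geq\nu+2$.

The elements of $\mathcal{Z}$ near $w^*$ have order $\nu$. So they are exactly the sequences $\hat w(s)$ for which $s$ is a zero, near $s_*$, of the holomorphic function
\[
\hat w_{\nu+1}(s)-W_{\nu+1}^+(\hat r(s)).
\]
Since $w^*$ is not isolated, this function vanishes identically. Thus $s\mapsto\hat w(s)$ parametrizes a neighborhood of $w^*$ by a disc.\ \ $\diamond$
\vspace{0.2cm}

We recall a consequence of L\'evy's theorem on conformal invariance (see \cite{Dav} and \cite[Chapter V]{RY}). Let $s:X\to\C$ be a local biholomorphism and $Z_0\in X$. Let $B_t$ be a planar Brownian motion started at $s(Z_0)$, and let $Z_t$, $0\leq t<\tau$, be its maximal lift to $X$. If $f$ is holomorphic on $X$, then $f(Z_t)$ is a time change of a planar Brownian motion started at $f(Z_0)$. Such a motion has dense range, and it never hits a prescribed point other than its starting point. Therefore, almost surely:
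\begin{itemize}
\item[(L)] either the range of $f(Z_t)$ is dense in $\C$, or $f(Z_t)$ has a finite limit as $t\uparrow\tau$, and this limit is nonzero if $f(Z_0)\neq0$.
\end{itemize}

\begin{proposition}\label{iso}
Every point of $\mathcal{Z}$ is isolated. Hence every positive $\ell^2$-solution of (\ref{swe}) on $\Z$ is isolated among the positive solutions.
\end{proposition}
{\bf Proof:} Suppose that $X\neq\emptyset$ and take $Z_0\in X$. We fix a Brownian path for which (L) holds for $f=s+r$ and for all $f=u_n$, and for which $\liminf_{t\to\infty}\re B_t=-\infty$. Almost every path has these properties.

By (\ref{Phi}), $\re(s+r)$ is bounded below on $X$. So $(s+r)(Z_t)$ converges as $t\uparrow\tau$, by (L). Using (\ref{Phi}) again, we see that $\|u(Z_t)\|_{\ell^\infty}$ is bounded along the path. By (L), each $u_n(Z_t)$ converges to a nonzero limit.

If $\tau=\infty$, then $|u_0(Z_t)|\leq\Phi(\re B_t)$ gives $\liminf|u_0(Z_t)|=0$, a contradiction.

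If $\tau<\infty$, then $s(Z_t)=B_t$ converges, and so does $r(Z_t)$. Each $w_n(Z_t)$ also converges, being a continuous logarithm of a function with a nonzero limit. Choose an order $\nu$ of $Z_0$ so large that $\re s$ and $\re r$ stay below $h+\kappa\nu-1$ along the path. By connectedness, every $Z_t$ has order $\nu$. By (\ref{tail}), $Z_t$ then converges uniformly in $n$ to a point of $\mathcal{Z}$. This point lies in $X$, since $X$ is closed. As $s$ is a local coordinate there, the lift extends beyond $\tau$, again a contradiction.

Hence $X=\emptyset$. The second assertion follows from Lemma \ref{embed}.\ \ $\diamond$
\vspace{0.2cm}

By Lemma \ref{EL}, every ground state on $\Z$ is therefore isolated in $\mathcal{M}(\gamma)$. So every sequence which has a ground state is pinning, and Proposition \ref{red} gives the following.

\begin{theorem}\label{T1}
Let $N=1$, let $\gamma$ be a bounded real sequence, and let $\sigma,\omega>0$ be arbitrary. Then (\ref{DNLS}) has a nontrivial breather of frequency $\omega$ if and only if $\gamma_n>0$ for some $n$. Its profile can be chosen strictly positive and exponentially decaying. If $\limsup_{|n|\to\infty}\gamma_n>0$, there are infinitely many such profiles.
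\end{theorem}

Proposition \ref{iso} does not follow from discreteness alone. For the saturable on-site nonlinearity in $u_{n+1}+u_{n-1}=(2+\omega)u_n/(1+u_n^2)$, there is the well known family of solutions $u_n=\sinh\kappa/\cosh\kappa(n-x)$, $x\in\mathbb{R}$. In that example the poles of the nonlinearity destroy the bound (\ref{Phi}).

\subsection{The case of decaying or weakly disordered anharmonic parameter}
In two situations no restriction on the dimension, the exponent or the frequency is needed.

\begin{theorem}\label{Tall}
Let $N\geq1$.
\begin{itemize}
\item[(i)] If $\gamma$ is bounded, has a positive entry and satisfies $\limsup\gamma_n\leq0$, then (\ref{DNLS}) has a positive breather for all $\sigma,\omega>0$.
\item[(ii)] Let $\gamma^0$ be bounded with $\limsup\gamma^0_n>0$, and let $\epsilon>0$. Let $\gamma_n=\gamma_n^0+\xi_n$, where the $\xi_n$ are independent and take the values $0$ and $\epsilon$ with fixed positive probabilities. Then, almost surely, (\ref{DNLS}) has infinitely many positive breathers for all $\sigma,\omega>0$ simultaneously.
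\end{itemize}
\end{theorem}
{\bf Proof:} Part (i) follows from Proposition \ref{red}(i) and Lemma \ref{EL}.

For (ii), let $\T_{k_j}\gamma^0\to\hat\gamma$ with $|k_j|\to\infty$. We may assume that the boxes of radius $j$ around the sites $k_j$ are disjoint. By the Borel-Cantelli lemma, for each fixed box, $\T_{k_j}\xi$ almost surely agrees with $\epsilon\delta_0$ on that box for infinitely many $j$. Hence $\hat\gamma+\epsilon\delta_0\in\mathcal{L}(\gamma)$ almost surely. We apply this to a countable subset of $\mathcal{L}(\gamma^0)$ which is dense for pointwise convergence. Since $\mathcal{L}(\gamma)$ is closed, almost surely the inclusion holds for all $\hat\gamma\in\mathcal{L}(\gamma^0)$.

Given $\sigma$ and $\omega$, Proposition \ref{red}(ii) provides $\hat\gamma\in\mathcal{L}(\gamma^0)$ with a ground state. This ground state is strictly positive, so $\tilde\gamma=\hat\gamma+\epsilon\delta_0$ satisfies $S(\tilde\gamma)>S(\hat\gamma)$. On $\mathcal{L}(\tilde\gamma)=\mathcal{L}(\hat\gamma)$ we have $S\leq S(\hat\gamma)$. By Lemma \ref{cc}, $\mathcal{M}(\tilde\gamma)$ is nonempty and compact. So $\tilde\gamma$ is pinning, and Proposition \ref{red}(iii) applies.\ \ $\diamond$
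\vspace{0.2cm}

Theorems \ref{TN} and \ref{T1} apply in particular to a bounded, positive $\gamma$ which increases strictly in one direction, where the continuum equation has no solution. Physically, the force exerted on a breather by such a medium tends to zero at infinity, while the barrier of the lattice does not.

We do not claim that the thresholds in Theorem \ref{TN} are optimal, and we know of no bounded $\gamma$ with a positive entry for which breathers fail to exist. For the cubic equation, the case left open is $2\leq N\leq6$ with $0<\omega<1/2$. By Proposition \ref{red}, it would be settled by showing that the ground states of a bounded sequence always contain a compact isolated part. The method of Proposition \ref{iso} does not give this directly, because for $N\geq2$ the tail of a solution is no longer described by a single nonvanishing amplitude.

\end{document}
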